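\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\D{\mathbb D}
\def\S{\mathbb S}\def\H{\mathbb H}\def\1{\mathbf 1}
\def\K{\mathcal K}\def\B{\mathcal B}\def\G{\mathcal G}\def\eps{\varepsilon}
\allowdisplaybreaks

\title{On regularization by noise and Malliavin differentiability\\ for BSDEs with measurable generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a backward counterpart of the theorem of Zvonkin and Veretennikov. Consider a multidimensional, non-Markovian BSDE whose generator is only measurable in $y$, and whose terminal condition is a Lipschitz functional of a diffusion with a uniformly non-degenerate martingale integrand. Near the terminal time it has exactly one square integrable solution. This solution is Malliavin differentiable, and $Y_t$ has a density. No noise is added to the equation: the regularization comes from its unknown martingale part. The length of the time interval is of optimal order, and it is arbitrary for scalar equations with increasing generators and monotone terminal conditions.
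\end{abstract}

\noindent\textit{Key words:} BSDEs; regularization by noise; Malliavin calculus; Zvonkin transformation.

\vspace{0.5em}
\noindent\textit{AMS 2020 subject classification:} Primary: 60H10; Secondary: 60H07, 60H50.

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion. This paper deals with the $\R^n$-valued backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_sdW_s,
\end{equation}
where the terminal condition $\xi$ and the generator $f$ may depend on the path of $W$. The Malliavin differentiability of its solution underlies the representation of $Z$, the analysis of numerical schemes and the study of densities. It was proved by Pardoux and Peng \cite{PP92} for Markovian data, and by El Karoui, Peng and Quenez \cite{EPQ} for random data. Mastrolia, Possama\"i and R\'eveillac \cite{MPR} then gave conditions based on difference quotients along the Cameron--Martin space. These works treat the dependence on $\omega$ in different ways, but all of them require $f$ to have a bounded derivative in $y$.

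For forward equations, no such assumption is needed. If the noise is non-degenerate, a bounded measurable drift gives a unique strong solution \cite{Zv,Ver}, which is Malliavin differentiable \cite{MMNPZ}. This leads to the following question:
\[
\text{Can the martingale part of \eqref{bsde} make up for a generator with no regularity in $y$?}
\]
Even uniqueness is at stake here. The available results fall into three groups.
\begin{itemize}
\item[(U1)] The Lipschitz condition of \cite{PP90} can be relaxed to monotonicity or Osgood conditions \cite{Mao,Par,LLF}. Since these results allow deterministic $\xi$, they cannot go beyond what holds for ordinary differential equations.
\item[(U2)] Some scalar equations can be solved through their special form. The generator $g(y)|z|^2$, with $g$ integrable, is removed by a change of variable in \cite{BEO}. Generators such as $\sqrt y$ are treated in \cite{FHT} under positivity conditions on $\xi$.
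\item[(U3)] In Markovian systems, the coefficients may be measurable in the \emph{forward} variable, see \cite{LMT}. A scalar system whose forward drift has jumps in $y$ is studied in \cite{CMY}.
\end{itemize}
On the analytic side, transversality of the initial datum is known to restore uniqueness for some one-dimensional reaction-diffusion equations with a Heaviside or hysteresis term \cite{GH,GT}. We know of no uniqueness or differentiability result for a general generator which is measurable, or even H\"older continuous, in $y$.

\vspace{0.5em}
Our aim is to answer the question positively, for systems and without a Markov structure. The role of ellipticity is played by a condition on the data alone: the matrix $Z^0_t:=\E[D_t\xi|\mathcal F_t]$ must be uniformly of rank $n$. Suppose also that $\xi$ is a Lipschitz functional of the path of a diffusion. Theorem \ref{main} then gives, near $T$, existence, uniqueness among \emph{all} square integrable solutions, Malliavin differentiability and the existence of densities. For a generator $g(t,y)$ and a noise of size $\lambda$, the length of the interval is of order $\lambda^2/\|g\|_\infty^2$. We show that uniqueness can fail on a longer interval of the same order.

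The forward arguments do not apply directly, because the diffusion coefficient $Z$ of $Y$ is an unknown of the problem. It depends on the whole past, and its own drift contains the distribution $\partial_yf$. Moreover, nothing is known about the ellipticity of a competing solution, and systems have no comparison principle.

We deal with the first difficulty by using a family of Zvonkin transformations indexed by a matrix $b$. We evaluate it at a process $b_t$, defined implicitly so that the singular drift of $Z$ cancels. This process is a semimartingale with controlled characteristics, which is what allows us to reach measurable generators. For the second difficulty we truncate the second derivatives of the transformation, at a level adapted to the distance between the two solutions. The evaluation of frozen-coefficient solutions at a moving parameter is reminiscent of \cite{Alos,OW}. The truncation is a second order parabolic version of the Lipschitz truncation of \cite{AF}, and we use maximal functions in stability estimates as in \cite{CDL}.

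\vspace{0.5em}
Section \ref{s:pre} collects preliminary estimates, and Section \ref{s:pde} constructs the transformations. The main theorem is stated and proved in Section \ref{s:main}. Section \ref{s:app} contains applications and counterexamples. Section \ref{s:glob} removes the restriction on the horizon for a class of scalar equations.

\section{Preliminaries}\label{s:pre}

\subsection{Notations}

We fix integers $n\le d$ and $m$, and constants $\lambda,\Lambda>0$, with $T\le\Lambda$. Unless otherwise stated, $C$ and the constants in $O(\cdot)$ depend only on $(n,d,m,\lambda,\Lambda)$, and ``small'' means small in terms of these parameters. We work on the Wiener space with its augmented filtration, and we set
\[
\E_t:=\E[\cdot|\mathcal F_t],\qquad \|\eta\|_{q,t}:=(\E_t|\eta|^q)^{1/q}.
\]
The $k$-th column of $z\in\R^{n\times d}$ is $z^k$, and a repeated column index is summed. The Malliavin derivative $D$ and the spaces $\D^{1,q}$ are those of \cite{Nu}, and $\D^{1,\infty}:=\bigcap_q\D^{1,q}$. A solution of \eqref{bsde} is a pair in $\S^2\times\H^2$. This means that $Y$ is continuous and adapted, $Z$ is predictable, and $\E[\sup|Y|^2+\int|Z|^2dt]<\infty$.

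For a predictable process $a$, and a predictable c\`adl\`ag process $V$ of finite variation, we set
\[
\|a\|_*^2:=\sup_t\Big\|\E_t\int_t^T|a_s|^2ds\Big\|_\infty,\qquad
\|V\|_\circ:=\sup_t\Big\|\E_t\int_{(t,T]}|dV_s|\Big\|_\infty,
\]
where $t$ ranges over the interval under consideration. By right-continuity, $t$ can be replaced by a stopping time. For a function $v$ on $[0,1]\times\R^n$, we use the uniformly local norms
\[
\|v\|_{\tilde L^q}:=\sup_y\|v\|_{L^q([0,1]\times B_1(y))}.
\]

\subsection{Two estimates for It\^o processes}

In this subsection $T=1$. The first lemma is classical.

\begin{Lemma}\label{bmo}
Let $q\ge2$, let $c$ be predictable, and let $P$ be continuous and adapted, with $P^*:=\sup_{[t,1]}|P|$. Then
\begin{gather*}
\Big\|\int_{(t,1]}|P||dV|\Big\|_{q,t}\le C_q\|V\|_\circ\|P^*\|_{q,t},\qquad
\Big\|\Big(\int_t^1|P|^2|a|^2ds\Big)^{\frac12}\Big\|_{q,t}\le C_q\|a\|_*\|P^*\|_{q,t},\\
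\Big\|\int_t^1|a||c|ds\Big\|_{q,t}\le C_q\|a\|_*\Big\|\Big(\int_t^1|c|^2ds\Big)^{\frac12}\Big\|_{q,t}.
\end{gather*}
\end{Lemma}
\begin{proof}
Let $\tau\ge t$ be a stopping time. The $\mathcal F_\tau$-conditional expectations of the three integrals, taken over $(\tau,1]$, are at most $\|V\|_\circ\E_\tau P^*$, $\|a\|_*^2\E_\tau (P^*)^2$ and $\sqrt2\|a\|_*\E_\tau(\int_t^1|c|^2ds)^{1/2}$. The first two bounds follow by integration by parts against the running maximum of $|P|$. The third is Fefferman's inequality. Garsia's lemma \cite[VI.99]{DM} concludes.
\end{proof}

We also need Krylov's estimate for possibly degenerate processes, see \cite{Kr86} and \cite[Lemma 4.1]{Kr20}. If $dY=-Fds+ZdW$, then for every Borel $v\ge0$,
\begin{equation}\label{kry0}
\E\int\det(ZZ^\top)^{\frac1{n+1}}v(s,Y_s)ds\le C_n\Big(\E\int|Z|^2ds+\Big(\E\int|F|ds\Big)^2\Big)^{\frac n{2n+2}}\|v\|_{L^{n+1}}.
\end{equation}

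\begin{Lemma}\label{kry}
If $dY=-Fds+ZdW$ and $\|F\|_*+\|Z\|_*\le N$, then for every Borel $v\ge0$,
\[
\E_t\int_t^1\1_{\{Z_sZ_s^\top\ge\lambda^2I/4\}}v(s,Y_s)ds\le C(n,\lambda,N)\|v\|_{\tilde L^{n+1}}.
\]
\end{Lemma}
\begin{proof}
Tile $\R^n$ by closed unit cubes $Q$, and let $\tau_Q$ be the first time after $t$ at which $Y$ is in $Q$. Apply \eqref{kry0} to $v\1_Q$, conditionally on $\mathcal F_{\tau_Q}$. The contribution of $Q$ is at most $C\|v\|_{\tilde L^{n+1}}\P(\tau_Q\le1|\mathcal F_t)$. The sum of these probabilities is at most $C\E_t(1+\sup_{s\ge t}|Y_s-Y_t|)^n$, which is bounded by Lemma \ref{bmo} and the Burkholder--Davis--Gundy (BDG) inequality.
\end{proof}

\subsection{Lipschitz functionals of a diffusion}

Our terminal conditions are path functionals of the type considered in \cite{MZ}.
\begin{itemize}
\item[(L)] $\xi=\phi(X)$, where $\phi:C([0,T];\R^m)\to\R^n$ is $\Lambda$-Lipschitz for the uniform norm, and $dX_t=\mu(t,X_t)dt+\sigma(t,X_t)dW_t$ with $X_0$ deterministic. The coefficients are of class $C^{1,2}$, and they are bounded by $\Lambda$ together with these derivatives.
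\end{itemize}
Let $\Xi$ be the Jacobian of the flow of $X$. We set $\sigma_r:=\sigma(r,X_r)$ and $\Xi_t^*:=\sup_{s\ge t}|\Xi_s\Xi_t^{-1}|$. Recall that $D_rX_s=\Xi_s\Xi_r^{-1}\sigma_r$ for $r\le s$, and that $\|\Xi^*_t\|_{q,t}\le C_q$.

\begin{Lemma}\label{lip}
Under {\rm(L)}, $\xi\in\D^{1,\infty}$. There is a c\`adl\`ag process $G$, not necessarily adapted and left-continuous at $T$, such that $D_r\xi=G_r\Xi_r^{-1}\sigma_r$ and, for every $t<T$,
\begin{equation}\label{var}
|G_T\Xi_t^{-1}|+{\rm Var}_{[t,T]}(G\,\Xi_t^{-1})\le C\Xi^*_t.
\end{equation}
\end{Lemma}
\begin{proof}
By piecewise linear interpolation and mollification, $\phi$ is the pointwise limit of smooth $\Lambda$-Lipschitz functions $\phi_j$ of finitely many values $x_{t_i}$. They satisfy $\sum_i|\partial_i\phi_j|\le C$. Hence the claims hold for $\phi_j(X)$ with $G^j_r:=\sum_{t_i>r}\partial_i\phi_j(X)\Xi_{t_i}$ for $r<T$. Suitable convex combinations of the $G^j$ converge $dr\otimes d\P$-a.e., and they are dominated by $C\sup|\Xi|$. We conclude by the closedness of $D$ and Helly's theorem.
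\end{proof}

In particular $Z^0_t:=\E_t[D_t\xi]=\E_t[G_t]\Xi_t^{-1}\sigma_t$ is c\`adl\`ag, and $|Z^0|\le\Lambda_0$ for a constant $\Lambda_0$ depending only on our parameters. We set
\[
\K_0:=\{z\in\R^{n\times d}:\ |z|\le\Lambda_0,\ zz^\top\ge\lambda^2I\},\qquad \K_\alpha:=\{z:\ {\rm dist}(z,\K_0)\le\alpha\lambda\}.
\]
For $\alpha<1$, every $z\in\K_\alpha$ satisfies $zz^\top\ge(1-\alpha)^2\lambda^2I$.

\section{A family of Zvonkin transformations}\label{s:pde}

This section is deterministic. We call $g(t,y,z)$ \emph{$\eps$-regular} if it is smooth with bounded derivatives of all orders, vanishes for $t\ge t_g$ for some $t_g<1$, and satisfies $|g|,|\partial_zg|,|\partial_z^2g|\le\eps$. The constants $C$ will not depend on the derivatives of $g$ in $(t,y)$. We write $\nabla$ for the derivative in $y$, and we fix $p:=4nd$. Thus $p>n+2$, $p\ge2(n+1)$ and $p>nd$.

\begin{Proposition}\label{pde}
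Let $g$ be $\eps$-regular, with $\eps$ small. There is a function $\theta:[0,\infty)\times\R^n\times\R^{n\times d}\to\R^n$, smooth with bounded derivatives and vanishing for $t\ge t_g$, such that for $b\in\K_{1/2}$,
\begin{equation}\label{eq:pde}
\partial_t\theta+\tfrac12\zeta\zeta^\top\!:\!\nabla^2\theta=(I+\nabla\theta)\,g(t,y,\zeta),\qquad\text{where }\zeta(t,y,b):=(I+\nabla\theta)^{-1}b.
\end{equation}
Moreover, for all $b$ and $l\le2$,
\begin{equation}\label{eq:theta}
\|\partial_b^l\nabla\theta\|_\infty+\|\partial_b^l\partial_t\theta\|_{\tilde L^p}+\|\partial_b^l\nabla^2\theta\|_{\tilde L^p}\le C\eps,
\end{equation}
and $H(t,y):=\sup_b\sum_{l\le1}(|\partial_b^l\partial_t\theta|+|\partial_b^l\nabla^2\theta|)$ satisfies $\|H\|_{\tilde L^p}\le C\eps$.
\end{Proposition}

\begin{proof}
Let $\mathcal W$ be the space of functions $v$ on $[0,1]\times\R^n$ with $v(1,\cdot)=0$ and $v,\partial_tv,\nabla^2v\in\tilde L^p$. Since $p>n+2$, we have $\|v\|_\infty+\|\nabla v\|_\infty\le C\|v\|_{\mathcal W}$. For $b\in\K_{3/4}$, the operator $L_b:=\partial_t+\frac12bb^\top\!:\!\nabla^2$ is an isomorphism from $\mathcal W$ onto $\tilde L^p$, and its inverse has norm at most $C$. To see this, split the source into unit cubes. Use the $L^p$ estimate for the heat equation \cite[Chapter 4]{Kr08} for nearby cubes, and the Gaussian decay of the kernel for the others.

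Equation \eqref{eq:pde} reads $\theta=L_b^{-1}\mathcal N(\theta,b)$, with
\[
\mathcal N(\theta,b):=\tfrac12(bb^\top-\zeta\zeta^\top)\!:\!\nabla^2\theta+(I+\nabla\theta)g(\cdot,\zeta).
\]
This is a smooth map from a neighbourhood of $\{0\}\times\K_{3/4}$ into $\tilde L^p$. Its first term vanishes to second order at $\theta=0$. Its second term is $O(\eps)$, together with its derivatives of order at most two. Hence $L_b^{-1}\mathcal N(\cdot,b)$ is a contraction on a ball of radius $C\eps$. Its fixed point vanishes for $t\ge t_g$, as do the iterates started from $0$.

By the implicit function theorem, the fixed point is smooth in $b$. Differentiating the equation twice gives $\|\partial_b^l\theta\|_{\mathcal W}\le C\eps$ for $l\le2$. The fixed point also depends smoothly on $(s,x)$ when $g$ is replaced by $g(\cdot+s,\cdot+x,\cdot)$, and for $s\ge0$ it is then the translate of $\theta$. So all the derivatives of $\theta$ are bounded.

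Finally, multiply $\theta$ by a smooth function of $b$ which equals $1$ near $\K_{1/2}$ and is supported in the interior of $\K_{3/4}$. Since $p>nd$, the bound on $H$ follows from \eqref{eq:theta} and the Sobolev embedding in the variable $b$.
\end{proof}

Extend $H$ by zero for $t\notin[0,1]$, and consider the parabolic distance $\max(|t-t'|^{1/2},|y-y'|)$. Let $\bar H(t,y)$ be the supremum of the averages of $H$ over the parabolic balls centred at $(t,y)$ of radius at most $2$. Let $M$ be the centred maximal operator in $y$, with radii at most $1$, and set
\[
\hat H:=\eps+(M\bar H^{n+1})^{1/(n+1)}.
\]
Then $H\le2\bar H\le2\hat H$ on $[0,1]\times\R^n$, and the maximal theorem gives
\begin{equation}\label{hatH}
\|\hat H^2\|_{\tilde L^{n+1}}\le C\|\hat H\|^2_{\tilde L^p}\le C\eps^2.
\end{equation}

The second derivatives of $\theta$ are not bounded uniformly in $g$, so we cannot control them along a degenerate process. The next lemma provides a substitute. Its proof is postponed to the Appendix.

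\begin{Lemma}\label{trunc}
For every $K\ge\eps$ and $\eta>0$, there is a smooth function $w(t,y,b)$ such that, on $[0,1]\times\R^n$,
\begin{itemize}
\item[(a)] $|\partial_b^l\nabla w|\le C\eps$ for $l\le2$;
\item[(b)] $|\partial_tw|+|\nabla^2w|+|\partial_b\nabla^2w|\le C\min(K,\bar H)$;
\item[(c)] for $b\in\K_{1/2}$ and $\zeta$ as in \eqref{eq:pde}, the residual $R:=\partial_tw+\frac12\zeta\zeta^\top\!:\!\nabla^2w-(I+\nabla w)g(\cdot,\zeta)$ satisfies $|R|\le C\min(K,\bar H^2/K+\eta)$.
\end{itemize}
\end{Lemma}

For each $v\in\{\nabla\theta,\nabla w,\partial_b\nabla w\}$, we have
\begin{equation}\label{morrey}
|v(t,y',b)-v(t,y,b)|\le C\hat H(t,y)|y'-y|.
\end{equation}
For $|y'-y|\le1$ this is Morrey's inequality, with exponent $n+1$, on the ball of centre $y$ and radius $|y'-y|$. Otherwise it follows from $|v|\le C\eps$. Note that $\hat H$ is evaluated at $y$ only.

\section{Well-posedness and Malliavin differentiability}\label{s:main}

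Fix $t_0\in[0,T)$. In addition to (L), we make the following assumptions.
\begin{itemize}
\item[(N)] $Z^0(Z^0)^\top\ge\lambda^2I$, $dt\otimes d\P$-a.e. on $[t_0,T]\times\Omega$.
\item[(F)] $f(t,y,z)=g(t,y,z)+h(t,X_{\cdot\wedge t},y,z)$, with $g$ and $h$ Borel. There is a constant $[f]$ such that $|g(t,y,0)|+|h(t,x,y,0)|\le[f]$, the maps $g$ and $\partial_zg$ are $[f]$-Lipschitz in $z$, and $h$ is $[f]$-Lipschitz in $(x,y,z)$, for the uniform norm in $x$.
\end{itemize}
No regularity of $g$ in $(t,y)$ is assumed. The following theorem is our main result. We prove it at the end of the section.

\begin{Theorem}\label{main}
There are $\eps_0>0$ and $C$, depending only on $(n,d,m,\lambda,\Lambda)$, with the following property. Assume {\rm(L)}, {\rm(N)}, {\rm(F)} and
\[
\sqrt{T-t_0}\,[f]\le\eps_0.
\]
\begin{itemize}
\item[(i)] The BSDE \eqref{bsde} has a unique solution $(Y,Z)\in\S^2\times\H^2$ on $[t_0,T]$. It satisfies $|Z|\le C$ and $ZZ^\top\ge\lambda^2I/2$.
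\item[(ii)] For every $t\in[t_0,T]$ we have $Y_t\in(\D^{1,\infty})^n$, and $Z\in L^2([t_0,T];(\D^{1,2})^{n\times d})$.
\item[(iii)] For every $t\in(t_0,T]$, the law of $Y_t$ has a density on $\R^n$.
\item[(iv)] If $(Y',Z')$ is any solution on $[t_0,T]$ with generator $f$ and any terminal condition $\xi'\in L^2$, then
\[
\big\|\sup_t|Y'_t-Y_t|\big\|_\infty+\|Z'-Z\|_*\le C\|\xi'-\xi\|_\infty.
\]
\end{itemize}
\end{Theorem}

We first rescale. Put $\tau:=T-t_0$, read all processes at time $t_0+\tau t$, and divide $W,X,Y$ and $\xi$ by $\sqrt\tau$. This leaves $Z$, $Z^0$ and $\Xi$ unchanged. Since $\tau\le\Lambda$, the bounds in (L) are multiplied by at most $C$, and $[f]$ by at most $C\sqrt\tau$. \emph{In the rest of this section the interval is therefore $[0,1]$, and $[f]\le C\eps_0$.} The path of $X$ may start at a negative time, and the index of $D_r$ may be negative. This plays no role below.

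We call $f=g+h$ \emph{$\eps$-regular} if $g$ is $\eps$-regular and $h$ has the form $h(t,X_{t_1\wedge t},\dots,X_{t_N\wedge t},y,z)$, where $h(t,\cdot)$ is smooth with derivatives bounded uniformly in $t$, is bounded by $\eps$, and is $\eps$-Lipschitz in the sense of (F). For such $f$, the BSDE has a unique solution. By \cite[Proposition 5.3]{EPQ}, this solution is Malliavin differentiable, $Z_t=D_tY_t$, and for $r\le t$,
\begin{equation}\label{lin}
d(D_rY_t)=-\big(\partial_yf\,D_rY_t+B^k_tD_rZ^k_t+D_rh_t\big)dt+D_rZ^k_tdW^k_t,\qquad D_rY_1=D_r\xi.
\end{equation}
Here $B^k:=\partial_{z^k}f=O(\eps)$, and all derivatives of $f$ are evaluated at $(t,Y_t,Z_t)$.

\subsection{A priori estimates}

\begin{Proposition}\label{apriori}
Assume {\rm(L)} and {\rm(N)}. Let $f$ be $\eps$-regular, with $\eps$ small, and let $\theta$ be given by Proposition \ref{pde}.
\begin{itemize}
\item[(a)] $|Z-Z^0|\le C\eps$. In particular, $Z$ takes its values in $\K_{1/4}$.
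\item[(b)] $Z$ has a c\`adl\`ag version, and there is a $\K_{1/2}$-valued semimartingale $b$ such that
\[
Z_t=\zeta(t,Y_t,b_t),\qquad db=d\kappa+\beta^kdW^k,\qquad\|\kappa\|_\circ+\|\beta\|_*\le C.
\]
\item[(c)] $|D_rY_t-\E_t[D_r\xi]|\le C\eps\|\Xi_r^*\|_{2,t}$ for $r\le t$, and $\E\int_0^1|D_rZ_t|^2dt\le C$ for a.e. $r$.
\end{itemize}
\end{Proposition}

\begin{proof}
For $s\ge t$, let $\Phi_{t,s}$ solve $d_s\Phi_{t,s}=\Phi_{t,s}(\partial_yf\,ds+B^k_sdW_s^k)$ with $\Phi_{t,t}=I$. By \eqref{lin},
\begin{equation}\label{rep}
D_rY_t=\E_t\Big[\Phi_{t,1}D_r\xi+\int_t^1\Phi_{t,s}D_rh_sds\Big],\qquad r\le t.
\end{equation}
As in Lemma \ref{lip}, $D_rh_s=G^s_r\Xi_r^{-1}\sigma_r$, where $G^s_r=0$ for $r\ge s$, and $G^s$ satisfies \eqref{var} with $C\eps$ in place of $C$. We introduce
\[
\rho(u):=\sup_{t\in[u,1]}\ {\rm ess\,sup}\ \Big\|\sup_{s\ge t}\big(|\Phi_{t,s}-I|+|\Phi_{t,s}^{-1}-I|\big)\Big\|_{8,t}.
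\]
The coefficients of the equation for $\Phi$ are bounded. The flow property thus gives $0\le\rho(u)-\rho(u')\le C_f\sqrt{u'-u}$ for $u\le u'$, with $C_f$ depending on $f$. So $\rho$ is continuous, and $\rho(1)=0$.

Fix a small $\rho_0\le1$. In Steps 1 to 3 we work on $[u,1]$ and prove that
\begin{equation}\label{boot}
\rho(u)\le\rho_0\quad\Longrightarrow\quad\rho(u)\le C\eps.
\end{equation}
If $C\eps<\rho_0$, it then follows by continuity that $\rho(0)\le C\eps$.

\vspace{0.5em}
\noindent\textit{Step 1: the dynamics of $Z$.} By \eqref{rep}, $|Z-Z^0|\le C(\rho(u)+\eps)\le\lambda/4$. Fix $t\ge u$. For $r\in[t,1]$, the same formula gives
\begin{equation}\label{Zrep}
Z_r=\Phi_{t,r}^{-1}\,\E_r[\G_r]\,S_r,\qquad \G_r:=\Big(\Phi_{t,1}G_r+\int_t^1\Phi_{t,s}G_r^sds\Big)\Xi_t^{-1},\qquad S_r:=\Xi_t\Xi_r^{-1}\sigma_r.
\end{equation}
We use the c\`adl\`ag version of $Z$ defined by this formula.

Say that a semimartingale $N=N_t+\int_t^\cdot\nu\,dW+N'$, with $N'$ predictable and of finite variation, is \emph{bounded in $\mathcal H^q$} if
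\[
\Big\||N_t|+\Big(\int_t^1|\nu|^2ds\Big)^{1/2}+{\rm Var}_{[t,1]}N'\Big\|_{q,t}\le C.
\]
By It\^o's formula and (L), $S$ is continuous and bounded in $\mathcal H^8$. By \eqref{var} and $\rho(u)\le1$, we have $\||\G_1|+{\rm Var}_{[t,1]}\G\|_{4,t}\le C$. Let $\G^p$ be the dual predictable projection of $\G-\G_t$. Then
\[
\E_r[\G_r]=\E_r[\G_1-\G_1^p]+\G^p_r.
\]
This process is bounded in $\mathcal H^4$, by the BDG inequality and Garsia's lemma. Its product with $S$ is therefore bounded in $\mathcal H^{8/3}$. Finally,
\[
d\Phi^{-1}=\big((B^kB^k-\partial_yf)dr-B^kdW^k\big)\Phi^{-1},
\]
with $\partial_yf=\partial_yg+O(\eps)$ and $\|\sup|\Phi^{-1}|\|_{8,t}\le C$. Since $Z$ is bounded and $\frac18+\frac38=\frac12$, the product rule and H\"older's inequality give
\begin{equation}\label{dZ}
dZ=-\partial_yg\,Z\,dr+dV+\Gamma^kdW^k,\qquad\|V\|_\circ+\|\Gamma\|_*\le C,
\end{equation}
with $V$ predictable. This decomposition is unique, so it does not depend on $t$.

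\vspace{0.5em}
\noindent\textit{Step 2: cancellation of the singular drift.} For $|z|<\Lambda_0+\lambda$, the map $b\mapsto(I+\nabla\theta(t,y,b))z$ is a contraction, by \eqref{eq:theta}. Its fixed point is a smooth function of $(t,y,z)$. Evaluating it at $(t,Y_t,Z_t)$ gives a semimartingale $b$ with
\[
b_t=J_tZ_t,\qquad J_t:=I+\nabla\theta(t,Y_t,b_t).
\]
Thus $|b-Z|\le C\eps$, $b\in\K_{1/2}$, and $Z_t=\zeta(t,Y_t,b_t)$. Write $db=d\kappa+\beta^kdW^k$, with $\kappa$ predictable.

Differentiating \eqref{eq:pde} in $y$, and using $|\nabla\zeta|\le CH$, we get
\[
\big(\partial_t+\tfrac12\zeta\zeta^\top\!:\!\nabla^2\big)\nabla\theta=(I+\nabla\theta)(\partial_yg)(t,y,\zeta)+O(H^2+\eps H).
\]
Set $H_t:=H(t,Y_t)$. It\^o's formula and \eqref{eq:theta} now yield
\begin{equation}\label{dJ}
dJ=J\,\partial_yg\,dt+dU+\gamma^kdW^k,
\end{equation}
where $U$ is predictable and
\begin{equation}\label{Ugamma}
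|\gamma|\le C(H_t+\eps|\beta|),\qquad|dU|\le C\big(H_t^2+\eps H_t+H_t|\beta|+\eps|\beta|^2\big)dt+C\eps|d\kappa|.
\end{equation}
The last term accounts also for the jumps, since $|\Delta J|\le C\eps|\Delta\kappa|$.

Apply the product rule to $b=JZ$. The terms of \eqref{dZ} and \eqref{dJ} which contain $\partial_yg$ cancel, and we are left with
\[
\beta^k=J\Gamma^k+\gamma^kZ,\qquad d\kappa=J\,dV+dU\,Z_-+\gamma^k\Gamma^kdt.
\]
Insert \eqref{Ugamma}, and absorb the terms $C\eps|\beta|$ and $C\eps|d\kappa|$ pointwise. This gives
\[
|\beta|\le C(H_t+|\Gamma|),\qquad|d\kappa|\le C|dV|+C(\eps^2+H_t^2+|\Gamma|^2)dt.
\]
Since $Z\in\K_{1/4}$, Lemma \ref{kry} and \eqref{hatH} give $\|H_\cdot\|_*\le C\eps$. Hence
\begin{equation}\label{small}
\|\kappa\|_\circ+\|\beta\|_*\le C,\qquad\|J-I\|_\infty+\|U\|_\circ+\|\gamma\|_*\le C\eps.
\end{equation}

\noindent\textit{Step 3: the estimate on $\Phi$.} It\^o's formula for the inverse of a matrix gives
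\[
d(J^{-1})=-\partial_yg\,J^{-1}dt+d\bar U+\bar\gamma^kdW^k,\qquad\|\bar U\|_\circ+\|\bar\gamma\|_*\le C\eps.
\]
So $\partial_yg$ cancels in both $d(\Phi J^{-1})$ and $d(J\Phi^{-1})$:
\[
d(\Phi J^{-1})=\Phi\,dL,\qquad d(J\Phi^{-1})=d\bar L\,\Phi^{-1}.
\]
Here $L$ and $\bar L$ have finite variation parts of $\|\cdot\|_\circ$-norm $O(\eps)$, and martingale integrands of $\|\cdot\|_*$-norm $O(\eps)$. By Lemma \ref{bmo} and the BDG inequality, the maximal increments of $\Phi J^{-1}$ and $J\Phi^{-1}$ on $[t,1]$ have $\|\cdot\|_{8,t}$-norm at most $C\eps(1+\rho(u))$. Since $|J-I|\le C\eps$, this proves \eqref{boot}.

\vspace{0.5em}
\noindent\textit{Step 4: conclusion.} We now know that $\rho(0)\le C\eps$, so Steps 1 and 2 hold on $[0,1]$. This gives (a) and (b). The first part of (c) follows from \eqref{rep}.

Put $P:=D_rY$ and $Q:=D_rZ$ on $[r\vee0,1]$. By Doob's inequality, $\E\sup|P|^2\le C$. By \eqref{lin} and \eqref{dJ},
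\[
d(JP)=dU\,P+\big(\gamma^kQ^k-J(\partial_yh\,P+B^kQ^k+D_rh)\big)dt+(JQ^k+\gamma^kP)dW^k.
\]
Lemma \ref{bmo} and \eqref{small} then give $\|Q\|_{\H^2}\le C+C\eps\|Q\|_{\H^2}$, which completes the proof.
\end{proof}

\subsection{A stability estimate}

We call $(Y',Z')\in\S^2\times\H^2$ a \emph{competitor} if
\[
dY'=-F'dt+Z'dW,\qquad|F'|\le2\eps(1+|Z'|),\qquad\|Z'\|_*\le\Lambda_0+\lambda+1.
\]
We do not ask $Z'$ to be bounded, elliptic or differentiable. We denote by $\B:=\{Z'\notin\K_{1/2}\}\subset[0,1]\times\Omega$ the set where it may misbehave.

\begin{Proposition}\label{stab}
In the setting of Proposition \ref{apriori}, let $(Y',Z')$ be a competitor. Set $\delta Y:=Y'-Y$, $\delta Z:=Z'-Z$ and $e:=(F'-f(\cdot,Y',Z'))\1_{\B^c}$. Then for all $K\ge\eps$ and $t\in[0,1]$,
\[
\Big\|\sup_{[t,1]}|\delta Y|\Big\|_{2,t}+\Big\|\Big(\int_t^1|\delta Z|^2ds\Big)^{\frac12}\Big\|_{2,t}\le C\Big\||\delta Y_1|+\int_t^1\big(|e|+K\1_\B|\delta Z|^2\big)ds\Big\|_{2,t}+\frac{C\eps^2}K.
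\]
\end{Proposition}

\begin{proof}
Take $w$ from Lemma \ref{trunc}, and $b$ from Proposition \ref{apriori}. A function of $(s,y,b)$ is evaluated at $(s,Y_s,b_s)$ when it carries no prime, and at $(s,Y'_s,b_s)$ when it carries one. Thus $\zeta=Z$. Define
\[
\Delta:=\delta Y+w'-w,\qquad a_s:=\hat H(s,Y_s)+\1_{\B^c}\hat H(s,Y'_s)+\eps|\beta_s|.
\]
Then $\frac12|\delta Y|\le|\Delta|\le2|\delta Y|$ and $a\ge\eps$. By Lemma \ref{kry} and \eqref{hatH}, $\|a\|_*\le C\eps$. By \eqref{morrey},
\begin{equation}\label{diff}
|\nabla w'-\nabla w|+|\partial_b\nabla w'-\partial_b\nabla w|+|\zeta'-Z|\le Ca|\delta Y|.
\end{equation}
On $\B$ we have $|\delta Z|\ge\lambda/4$, and therefore
\begin{equation}\label{bad}
1+|Z'|^2\le C|\delta Z|^2\quad\text{on }\B.
\end{equation}

It\^o's formula gives $d\Delta=dA+\hat Z^kdW^k$, where $A$ has finite variation and
\[
\hat Z^k=(I+\nabla w')\delta Z^k+(\nabla w'-\nabla w)Z^k+(\partial_bw'-\partial_bw)\beta^k.
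\]
By Lemma \ref{trunc}(a) and \eqref{diff},
\begin{equation}\label{hatZ}
|\delta Z|\le2|\hat Z|+Ca|\delta Y|.
\end{equation}

The terms of $dA$ which do not involve the dynamics of $b$ add up to $(\mathcal A'-\mathcal A)ds$, where
\begin{align*}
\mathcal A&=R-(I+\nabla w)h(s,Y,Z),\\
\mathcal A'&=R'+\tfrac12(Z'Z'^\top-\zeta'\zeta'^\top)\!:\!\nabla^2w'+(I+\nabla w')\big(g(s,Y',\zeta')-g(s,Y',Z')\big)\\
&\quad-(I+\nabla w')h(s,Y',Z')-(I+\nabla w')\big(F'-f(s,Y',Z')\big).
\end{align*}
We estimate them as follows.
\begin{itemize}
\item By Lemma \ref{trunc}(c), $|R|+\1_{\B^c}|R'|\le C(a^2/K+\eta)$.
\item On $\B^c$, the process $Z'$ is bounded and $|\nabla^2w'|\le Ca$. By \eqref{diff}, the second term of $\mathcal A'$ is then $O(a|\delta Z|+a^2|\delta Y|)$.
\item On $\B$, we use $|R'|+|\nabla^2w'|\le CK$, $\eps\le K$ and \eqref{bad}. The first, second and last terms of $\mathcal A'$ are then $O(K|\delta Z|^2)$.
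\item By \eqref{diff}, the difference of the terms in $g$, and that of the terms in $h$, are both $O(a|\delta Z|+a|\delta Y|)$.
\end{itemize}
There remain three contributions to $dA$. The bracket of $b$ with $Y'$ and $Y$ gives
\[
\partial_b\nabla w'(\beta^k,Z'^k)-\partial_b\nabla w(\beta^k,Z^k)=O\big(\eps|\beta||\delta Z|+a|\beta||\delta Y|\big).
\]
The bracket of $b$ with itself gives $O(\eps|\beta|^2|\delta Y|)$, because $|\partial_b^2\nabla w|\le C\eps$. The term in $d\kappa$, jumps included, is $O(\eps|\delta Y||d\kappa|)$, because $|\partial_b\nabla w|\le C\eps$. Altogether,
\[
|dA|\le C\Big(a|\delta Z|+a(1+a+|\beta|)|\delta Y|+|e|+K\1_\B|\delta Z|^2+\frac{a^2}K+\eta\Big)ds+C\eps|\delta Y||d\kappa|.
\]

Denote by $\mathcal E$ the left-hand side of the claimed inequality. It is a.s. finite. The process $\int a(1+a+|\beta|)ds+\eps\int|d\kappa|$ has $\|\cdot\|_\circ$-norm $O(\eps)$. Hence Lemma \ref{bmo} gives
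\[
\big\|{\rm Var}_{[t,1]}A\big\|_{2,t}\le C\eps\,\mathcal E+C\Big\|\int_t^1\big(|e|+K\1_\B|\delta Z|^2\big)ds\Big\|_{2,t}+\frac{C\eps^2}K+C\eta.
\]
On the other hand, $\Delta_s=\E_s[\Delta_1-(A_1-A_s)]$. Doob's inequality, It\^o's isometry, \eqref{hatZ} and Lemma \ref{bmo} give
\[
\mathcal E\le C\big\||\delta Y_1|+{\rm Var}_{[t,1]}A\big\|_{2,t}.
\]
We absorb the term $C\eps\mathcal E$ and let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textit{Step 1: approximation.} Multiply $g$ and $h$ by a fixed smooth function of $z$, with compact support and equal to $1$ near $\K_{1/2}$. Cut off $g$ near $t=1$ and mollify it. In $h$, replace the path by a piecewise linear interpolation and mollify. We obtain $\eps$-regular generators $f_j=g_j+h_j$, with $\eps=C\eps_0$, and we may assume $[f]\le\eps$.

Since $g$ is Lipschitz in $z$, the functions $\sup_{z\in\K_{1/2}}|g_j-g|$ are uniformly bounded and tend to $0$ in $L^{n+1}_{\rm loc}$. Likewise, $\sup_{t,y}\sup_{z\in\K_{1/2}}|h_j-h|$, evaluated along $X$, tends to $0$ boundedly and a.s. By Lemma \ref{kry}, every competitor therefore satisfies
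\begin{equation}\label{conv}
\E\Big(\int_0^1\1_{\B^c}|f_j-f|(s,Y'_s,Z'_s)ds\Big)^2\underset{j\to\infty}\longrightarrow0.
\end{equation}
The convergence is uniform over any family of competitors for which $\sup|Y'|$ is tight.

\vspace{0.5em}
\noindent\textit{Step 2: existence.} Let $(Y^j,Z^j)$ be the solution with data $(\xi,f_j)$. We have $|Y^j_t-\E_t\xi|\le2\eps$ and $Z^j\in\K_{1/4}$. So these solutions form a tight family of competitors, for which $\B$ is empty. Apply Proposition \ref{stab} to $(Y^j,Z^j)$, with competitor $(Y^l,Z^l)$, and let $K\to\infty$. By \eqref{conv}, the sequence is Cauchy in $\S^2\times\H^2$.

Its limit $(Y,Z)$ is an It\^o process with drift bounded by $2\eps$, and $|Z-Z^0|\le C\eps$. It is thus a competitor with $\B$ empty. Write
\[
f_j(Y^j,Z^j)-f(Y,Z)=(f_j-f_l)(Y^j,Z^j)+\big(f_l(Y^j,Z^j)-f_l(Y,Z)\big)+(f_l-f)(Y,Z).
\]
Let $j\to\infty$ and then $l\to\infty$. By \eqref{conv} and the Lipschitz continuity of $f_l$, the right-hand side tends to $0$ in $L^1(dt\otimes d\P)$. Hence $(Y,Z)$ solves \eqref{bsde}, and $Z\in\K_{1/4}$ gives the bounds in (i).

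\vspace{0.5em}
\noindent\textit{Step 3: stability and uniqueness.} Let $(Y',Z')$ be as in (iv), with $\nu:=\|\xi'-\xi\|_\infty<\infty$. Put $\delta Y:=Y'-Y$ and $\delta Z:=Z'-Z$. Since $|f|\le2\eps(1+|z|)$ and $Z$ is bounded,
\[
|\delta Y_t|^2+\E_t\int_t^1|\delta Z|^2ds\le2\nu^2+C\eps^2\Big(1+\E_t\int_t^1|\delta Z|^2ds\Big).
\]
So $\sup|\delta Y|$ and $\delta:=\|\delta Z\|_*$ are at most $C(\nu+\eps)$. This proves (iv) when $\nu\ge\eps$.

Suppose now that $\nu<\eps$. Then $\delta\le1$, and $(Y',Z')$ is a competitor. On $\B$ we have $|Z'-Z^j|\le3|\delta Z|$, because $|\delta Z|\ge\lambda/4$ and $|Z-Z^j|\le\lambda/2$. Apply Proposition \ref{stab} to $(Y^j,Z^j)$, and let $j\to\infty$ using \eqref{conv}. Since $\|\int_t^1|\delta Z|^2ds\|_{2,t}\le C\delta^2$ by Lemma \ref{bmo}, we obtain
\[
\big\|\sup|\delta Y|\big\|_\infty+\delta\le C\Big(\nu+K\delta^2+\frac{\eps^2}K\Big)\qquad\text{for every }K\ge\eps.
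\]
If $\delta=0$, let $K\to\infty$. Otherwise choose $K:=\eps/\delta\ge\eps$. The right-hand side becomes $C\nu+2C\eps\delta$, and the last term can be absorbed. This proves (iv). Uniqueness is the case $\nu=0$.

\vspace{0.5em}
\noindent\textit{Step 4: differentiability.} By Proposition \ref{apriori}(c), $Y^j_t$ is bounded in every $\D^{1,q}$, and $Z^j$ is bounded in $L^2([0,1];\D^{1,2})$. Assertion (ii) follows by weak compactness and the closedness of $D$. The first inequality of Proposition \ref{apriori}(c) is a convex constraint, so it also holds for $Y$.

\vspace{0.5em}
\noindent\textit{Step 5: densities.} Fix $t\in(0,1]$. For a.e. $r\in(0,t)$, this inequality gives
\[
|D_rY_t-Z^0_r|\le C\eps\sup_{s\in[r,t]}|\Xi_s\Xi_r^{-1}|+\big|\E_tG_r-\E_rG_r\big|\,|\Xi_r^{-1}\sigma_r|.
\]
As $r\uparrow t$, the first term has a limit which is $O(\eps)$. The second tends to $0$ in probability, because $G_r\to G_{t-}$ in $L^2$ and the filtration is left-continuous. So $\P(D_rY_t\notin\K_{1/2})\to0$ as $r\uparrow t$ outside a null set.

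On the event where $\int D_rY_t(D_rY_t)^\top dr$ is singular, $D_rY_t\notin\K_{1/2}$ for a.e. $r$. This event is therefore negligible. The Bouleau--Hirsch criterion \cite[Theorem 2.1.2]{Nu} gives (iii).\qed

\section{Applications and discussion of the results}\label{s:app}

\subsection{Applications}

Assumption (F) covers every bounded Borel generator $g(t,y)$. It also covers $g(t,y,z)=z\,c(t,y)$ with $c$ bounded and Borel, which is the weak formulation of a forward-backward system whose forward drift is discontinuous in $Y$.

If $\xi=\varphi(X_T)$, with $\nabla\varphi$ bounded and Lipschitz, and if $\nabla\varphi\,\sigma(T,\cdot)$ is uniformly of rank $n$, then (N) holds near $T$. For $n=d=1$, the path-dependent condition $\xi=W_T+\max_{[0,T]}W$ satisfies (N) on $[0,T]$. The next result shows that a sufficiently strong noise works on any horizon.

\begin{Corollary}\label{large}
Let $T>0$, let $f=g(t,y)$ be bounded and Borel, and let $\phi$ be a Lipschitz functional. Let $\Sigma\in\R^{n\times d}$ satisfy $\Sigma\Sigma^\top=I$. There is $c_0=c_0(n,d)$ such that assertions {\rm(i)--(iv)} hold on $[0,T]$, with suitable constants, for
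\[
\xi=\phi(W)+c\,\Sigma W_T,\qquad c>c_0\big({\rm Lip}(\phi)+\sqrt T\|g\|_\infty\big).
\]
\end{Corollary}
\begin{proof}
Rescale to $T=1$ and divide the equation by $c$. Then $|Z^0-\Sigma|\le C/c_0$ and $[f]\le1/c_0$. So Theorem \ref{main} applies with $\lambda=1/2$ and a constant $\Lambda=\Lambda(n,d)$.
\end{proof}

\subsection{Sharpness of the assumptions}

Let $\psi(y):={\rm sgn}(y)\min(|y|^{1/2},1)$. The data $\xi=0$ and $g=\psi$ show that (N) cannot be dropped. The restriction on $\sqrt T\|g\|_\infty$ cannot be dropped either. By scaling, the following example shows that the threshold in Corollary \ref{large} has the right order.

\begin{Proposition}\label{cex}
Let $n=d=1$, $T=2$ and $\xi=W_2$. Let $g(t,y)=\psi(y)$ for $t<1$, and $g(t,y)=-a\psi(y)$ for $t\ge1$. If $a$ is large enough, \eqref{bsde} has two distinct solutions.
\end{Proposition}

\begin{proof}
We use the results of \cite{LSM}. A scalar BSDE with a bounded generator, continuous in $y$, has a maximal and a minimal solution. They are the limits of the solutions for Lipschitz generators which approximate it from above and from below.

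Let $Y$ be a solution on $[1,2]$. Put
\[
\varphi(x):=\sqrt{1+((|x|-1)^+)^4}-1,\qquad v(t,x):=2(t-1)^2+\varphi(x).
\]
Then $v(2,x)\ge|x|$, $\partial_tv\le4\psi(v)$, and $\varphi''\le C\psi(\varphi)$. For $a$ large, $\partial_tv+\frac12\partial_x^2v\le a\psi(v)$. The generator is non-increasing on $[1,2]$, so Tanaka's formula gives $|Y_t|\le v(t,W_t)$. In particular,
\[
|Y_1|\le\tfrac12((|W_1|-1)^+)^4.
\]

For $0\le s<70^{-2}$, put $q:=(|x|-1+70\sqrt s)^+$ and $u(s,x):=s^2/16-q^4/2$. Then $u(0,W_1)\le-|Y_1|$, and for $s>0$,
\[
\partial_su-\tfrac12\partial_x^2u=\frac s8-\frac{70q^3}{\sqrt s}+3q^2.
\]
If $48q^2\le s$, this is at most $3s/16\le\psi(u)$. If $48q^2\ge s$, it is at most $(6-10+3)q^2\le\psi(u)$. So $u(1-t,W_t)$ is a subsolution near $t=1$ and, since $\psi$ is odd, its opposite is a supersolution.

Let $\overline Y$ and $\underline Y$ be the maximal and minimal solutions on $[0,1]$ with terminal value $Y_1$. Comparison with the Lipschitz approximations gives $\overline Y_t\ge u(1-t,W_t)$ and $\underline Y_t\le-u(1-t,W_t)$ for $t$ near $1$. For $t=1-140^{-2}$, we get $\underline Y_t<0<\overline Y_t$ on $\{|W_t|\le1/2\}$.
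\end{proof}

Finally, (N) does not compensate for a lack of regularity in $z$. Take $n=d=2$, identify $\R^2$ with $\mathbb C$, and let $\xi=W_T^1+iW_T^2$. For $\alpha\in(0,1)$, let $g(z)=-iv|v|^{\alpha-1}$ with $v=z^1-1$, truncated for large $|v|$. The process $W^1_t+iW^2_t+c(t)e^{iW^1_t}$ solves \eqref{bsde} whenever $c\ge0$, $c'=c/2-c^\alpha$ and $c(T)=0$. Both $c=0$ and $c^{1-\alpha}=2(1-e^{-(1-\alpha)(T-t)/2})$ qualify. So uniqueness fails on every interval.

\subsection{Discussion and comparison of the results}

In \cite{PP92,EPQ,MPR}, the linear equation \eqref{lin} is controlled by a pointwise bound on $\partial_yf$. We use no such bound, and in the limit $\partial_yg$ is only a distribution. In exchange we ask more of $\xi$, so Theorem \ref{main} does not contain these results. The bounded variation of $r\mapsto G_r$ is what makes $Z$ a semimartingale in \eqref{Zrep}. We do not know whether a bounded Malliavin derivative would be enough.

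The density criteria of \cite{AK,MPR2} and the recent one of \cite{BS} concern scalar Markovian equations with differentiable generators. They do not need uniform ellipticity. Assertion (iii) needs it, but gives a joint density for path-dependent systems with measurable generators.

\section{Extension to arbitrary horizons for scalar BSDEs}\label{s:glob}

In Proposition \ref{cex}, the decreasing part of the generator destroys the ellipticity of $Z$. We now show that nothing of the kind happens for increasing generators. The one-sided condition below is the opposite of the classical monotonicity condition of \cite{Par}. It allows $g={\rm sgn}$ and $g=\psi$, for which the ordinary differential equation is ill-posed. We write $D^1$ for the derivative with respect to $W^1$.

\begin{Theorem}\label{global}
Let $n=1$ and $T>0$. Let $\xi=\phi(W)$, with $\phi$ Lipschitz and $D^1\xi\ge\lambda$ a.e. Let $f=g(t,y)$ be bounded and Borel, and suppose that $y\mapsto g(t,y)+Ly$ is non-decreasing for some $L\ge0$. Then \eqref{bsde} has a unique solution on $[0,T]$, and assertions {\rm(ii)} and {\rm(iii)} of Theorem \ref{main} hold with $t_0=0$.
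\end{Theorem}

\begin{proof}
Here $C$ may also depend on $T$, $L$, ${\rm Lip}(\phi)$ and $\|g\|_\infty$. First let $g$ be smooth with bounded derivatives. Then $D_rY_t=\E_t[\Phi_{t,T}D_r\xi]$ for $r\le t$, with $\Phi_{t,T}=\exp\int_t^T\partial_yg\,ds$. So
\[
D^1_rY_t\ge\lambda':=\lambda e^{-LT}.
\]
Put $a_s:=\partial_yg(s,Y_s)+L\ge0$. For $t<s$, Gaussian integration by parts gives
\[
\lambda'\E_t[a_s]\le\frac1{s-t}\E_t\Big[a_s\int_t^sD^1_rY_sdr\Big]=\frac{\E_t\big[(g(s,Y_s)+LY_s)(W^1_s-W^1_t)\big]}{s-t}\le\frac C{\sqrt{s-t}},
\]
because the conditional variance of $Y_s$ is at most $C$. Khasminskii's lemma yields $\E_t\Phi_{t,T}\le C$.

It follows that $|\int_0^tD_rY_t\,\dot\ell_rdr|\le\Lambda'\|\ell\|_\infty$ for every Cameron--Martin path $\ell$, with $\Lambda'\le C$. Integrating along the shift as in \cite[Section 4]{MPR}, we get $|Y_t(\omega+\ell)-Y_t(\omega)|\le\Lambda'\|\ell\|_\infty$ a.s. Moreover, $Y_t$ has a version which is continuous in $\omega$, obtained by solving the BSDE on $[t,T]$ with the past frozen. Cameron--Martin paths are dense, so $Y_t$ is a $\Lambda'$-Lipschitz functional of $W$.

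Now let $g$ be as in the statement. Choose a partition $(t_i)$ of $[0,T]$ so fine that the results of Section \ref{s:main} apply on each of its intervals, with the constants $\lambda'$ and $\Lambda'\vee T\vee d$. Let $g_j$ be mollifications of $g$, cut off in time near the points $t_i$. They satisfy $\partial_yg_j\ge-L$. By the above, the corresponding solutions $Y^j$ take values at each $t_i$ which satisfy (L) and (N) with these constants.

Proposition \ref{stab}, with $\B$ empty, and \eqref{conv} show that $(Y^j,Z^j)$ is Cauchy on $[t_{i-1},t_i]$ as soon as $Y^j_{t_i}$ is Cauchy in $L^2$. By backward induction the sequence converges on $[0,T]$. Its limit $(Y,Z)$ is a solution, as in Step 2 of the proof of Theorem \ref{main}.

Along a subsequence, the $\Lambda'$-Lipschitz functionals $Y^j_{t_i}$ converge on a dense set of paths, and hence everywhere. So $Y_{t_i}$ is $\Lambda'$-Lipschitz, and $D^1_rY_{t_i}\ge\lambda'$ for a.e. $r\le t_i$ by weak convergence. Theorem \ref{main} therefore applies on each interval, with terminal condition $Y_{t_i}$. This gives (ii) and (iii), and uniqueness follows by backward induction.
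\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{trunc}]
Let $\varrho$ be a smooth probability density supported in $(0,1)\times B_1(0)$ and even in the space variable. For $j\ge0$, set
\[
\theta_j(t,y,b):=\int\theta(t+4^{-j}s,y+2^{-j}x,b)\varrho(s,x)\,ds\,dx,\qquad Q_j:=(t,t+4^{-j})\times B_{2^{-j}}(y).
\]
Let $A_j^l(t,y,b)$ be the average over $Q_j$ of $|\partial_b^l\partial_t\theta|+|\partial_b^l\nabla^2\theta|$. By the parabolic Poincar\'e inequality \cite[Section 4.2]{Kr08}, the mean distance on $Q_j$ between $\partial_b^l\theta$ and a suitable affine function of $y$ is at most $C4^{-j}A_j^l$. Our mollifiers preserve such functions. Hence, for $2k+i\le2$ and $l\le2$,
\begin{equation}\label{dy}
|\partial_t^k\nabla^i\partial_b^l(\theta_{j+1}-\theta_j)|\le C2^{j(2k+i-2)}A_j^l,\qquad|\partial_t\partial_b^l\theta_j|+|\nabla^2\partial_b^l\theta_j|\le CA_j^l.
\end{equation}

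Let $E:=\{(t,y)\in[0,1]\times\R^n:\bar H\le K\}$, and let ${\rm d}$ be the parabolic distance to $E$, with ${\rm d}=\infty$ if $E$ is empty. By mollifying indicator functions, we find smooth functions $\chi_j(t,y)$ such that
\[
\chi_j=1\text{ on }\{{\rm d}\le2^{-j}\},\qquad\chi_j=0\text{ on }\{{\rm d}\ge2^{1-j}\},\qquad|\partial_t^k\nabla^i\chi_j|\le C2^{j(2k+i)}.
\]
For an integer $N\ge1$, define
\[
w:=\theta_0+\sum_{j=0}^{N-1}\chi_j(\theta_{j+1}-\theta_j).
\]

Fix a point $(t,y)$. Let $j_0$ be the least $j\ge0$ with $2^{-j}\le{\rm d}(t,y)$ if this integer exists and is less than $N$, and let $j_0:=N$ otherwise. Near $(t,y)$, we have $\chi_j=1$ for $j<j_0$, and $\chi_j=0$ for $j_0+2\le j<N$. So $w$ is there the sum of $\theta_{j_0}$ and of at most two terms $\chi_j(\theta_{j+1}-\theta_j)$, with $j\in\{j_0,j_0+1\}$. By \eqref{dy} and Leibniz's rule,
\[
|\partial_b^l\nabla w|\le\|\partial_b^l\nabla\theta\|_\infty+C2^{-j_0}A^l_{j_0},\qquad|\partial_b^l\partial_tw|+|\partial_b^l\nabla^2w|\le CA^l_{j_0}.
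\]
By \eqref{eq:theta} and H\"older's inequality, $A_j^l\le C\eps2^{j(n+2)/p}\le C\eps2^j$. This gives (a).

Let $l\le1$. Then $A^l_{j_0}\le C\bar H(t,y)$. If $j_0=0$, we also have $A^l_0\le C\eps\le CK$. If $j_0\ge1$, then ${\rm d}(t,y)<2^{1-j_0}$. So $Q_{j_0}$ lies in a parabolic ball of radius $2^{2-j_0}\le2$ centred at a point of $E$, and again $A^l_{j_0}\le CK$. This gives (b).

By (b), $|R|\le CK$ everywhere. Outside $E$ we have $K\le\bar H^2/K$. Near each point of $E$, $w$ coincides with $\theta_N$. The derivatives of $\theta_N$ converge uniformly to those of $\theta$ as $N\to\infty$, and $\theta$ solves \eqref{eq:pde}. Hence $|R|\le\eta$ on $E$ for $N$ large, which gives (c).
\end{proof}

\end{document}
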